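# LISA response function and parameter estimation: the worst case of the long wavelength approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the error of the long wavelength approximation to the LISA response for every source position and orientation. For monochromatic binaries observed over whole years, the largest mismatch is $\frac{137}{5248}(f/f_*)^2$ at leading order when both Michelson channels are used, where $f_*$ is the transfer frequency. With one channel the coefficient is exactly 82 times larger. With two channels we prove that the overlap exceeds 0.97 for every source with $f\le f_*$. With one channel we exhibit a source at 9.5 mHz whose overlap is below 0.42 and whose fitting factor is below 0.97. This disproves the published conclusion that the fitting factor always exceeds 0.97 up to 10 mHz. We also bound the change in all two-channel measurement errors, including the angular resolution, allowing for frequency drift.

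PACS numbers: 04.30.-w, 04.80.Nn, 95.55.Ym, 97.80.-d

## 1. Introduction

The Laser Interferometer Space Antenna (LISA) [1] should resolve thousands of galactic white dwarf binaries, mostly between 1 and 10 mHz [2]. Many forecasts use the long wavelength approximation [3], which treats the detector as a point. Its small parameter is $x=f/f_*$, where $f_*=1/(2\pi L)$ and the speed of light is 1. The transfer frequency $f_*$ is 9.5 mHz for the original arm length $L=5\times10^6$ km, and 19 mHz for the present design.

Vecchio and Wickham [4] compared this approximation with the finite-arm response for a few random sources. They found changes in angular resolution of about 5% at 5 mHz and 30% at 10 mHz, and left open the rest of the parameter space and the effect of frequency drift. Rubbo, Cornish and Poujade [5] found that the correlation with the full response falls to 0.95 at 3 mHz. In a second paper [6], Vecchio and Wickham maximised over phase and frequency for 1000 random sources. The smallest match at 10 mHz was 0.914, and they concluded that the fitting factor for the Michelson output always exceeds 0.97 for $f\le10$ mHz.

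The approximation has since been tested in mock searches [7, 8] and Bayesian analyses [9], and refined by a better treatment of delays [10]. Orbit averages of the leading-order response are also known [11]. To our knowledge, all existing statements about its worst-case accuracy rest on samples of sources.

Here we derive bounds that hold for all source geometries. The conclusion of [6] turns out to be false for one Michelson channel and true, up to $f_*$, for two. The results are analytic and use no simulations.

## 2. Parameter estimation

### 2.1 The signal

We use the rigid adiabatic model with equal arms [5]. Let $\mathbf N$ point to the source, and let $\mathsf h$ be the complex transverse traceless amplitude of the wave at the centroid of LISA. A Michelson interferometer with arms along $\mathbf l,\mathbf l'$ and vertex at $L\mathbf r$ from the centroid records

$$M=\tfrac12e^{ix\mathbf N\cdot\mathbf r}\left[\mathsf h(\mathbf l,\mathbf l)\,T(\mathbf l\cdot\mathbf N)-\mathsf h(\mathbf l',\mathbf l')\,T(\mathbf l'\cdot\mathbf N)\right],\qquad T(\mu)=\frac{x}{\sin x}\int_0^1e^{ix\sigma\mu}\cos[x(1-\sigma)]\,d\sigma. \tag{1}$$

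The transfer function of [4, 6] is $e^{-ix}\,\mathrm{sinc}(x)\,T$. The prefactor is a known filter, independent of the source geometry, and we absorb it in the calibration of the data, in the spirit of [8]. The long wavelength approximation sets $x=0$ in (1).

"One channel" means a single $M$. "Two channels" means the three Michelson outputs with their mean removed. This is equivalent to the pair $A,E$, whose noises are equal and independent [12]. In either case $h$ is the finite-arm signal and $h_{\rm l}$ its approximation.

Let $\alpha$ be the orbital phase, $c=\cos\alpha$ and $s=\sin\alpha$. With a suitable origin of ecliptic longitude, the standard orbit [3] carries the orthonormal frame

$$\mathbf n=\left(\tfrac12c^2+s^2,\,-\tfrac12sc,\,\tfrac{\sqrt3}2c\right),\qquad \mathbf b=\left(-\tfrac12sc,\,\tfrac12s^2+c^2,\,\tfrac{\sqrt3}2s\right),\qquad \mathbf z=\mathbf n\times\mathbf b. \tag{2}$$

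The single channel has arms $\frac{\sqrt3}2\mathbf b\pm\frac12\mathbf n$ and $\mathbf r=-\mathbf b/\sqrt3$. For the ecliptic colatitude $\theta_N$ we write $S=\sin\theta_N$, $C=\cos\theta_N$ and $y=S^2$.

Unless stated otherwise, the source is monochromatic and is observed for a whole number of years. Dropping terms at twice the carrier frequency, the inner product is proportional to the real part of $(g|h)=\langle\bar gh\rangle$, summed over channels. Here $\langle\cdot\rangle$ is the time average. The overlap, maximised over a constant phase only, is

$$O=\frac{|(h|h_{\rm l})|}{\|h\|\,\|h_{\rm l}\|}.$$

The fitting factor is its supremum over all parameters of the template, so it is at least $O$.

### 2.2 Overlap with two channels

**Theorem 1.** *With two channels, every source with $x\le1$ satisfies*

$$\|h-h_{\rm l}\|\le0.242\,x\,\|h_{\rm l}\|,\qquad O>1-0.03\,x^2 .$$

*As $x\to0$, the supremum of $1-O$ over positions and polarisations is $\frac{137}{5248}x^2+\mathcal O(x^3)$. The leading term is attained at the ecliptic poles.*

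*Proof.* We first write $h$ as a matrix acting on $h_{\rm l}$ at each instant, then expand the matrix, then average over the orbit.

*Factorisation.* Let $\vartheta$ be the angle between $\mathbf N$ and $\mathbf z$, and $u=\sin^2\vartheta$. Measure angles in the detector plane from the projection of $\mathbf N$. Arm $j$ has its outward normal at angle $\beta_j=\beta_0+2\pi j/3$, and lies at distance $L/\sqrt{12}$ from the centroid. Referring the polarisations $h'_{+,\times}$ to the plane of $\mathbf N$ and $\mathbf z$, we have

$$H_j\equiv-\mathsf h(\mathbf l_j,\mathbf l_j)=q_0+q_+e^{2i\beta_j}+q_-e^{-2i\beta_j},$$

$$q_\pm=\tfrac14(2-u)h'_+\mp\tfrac i2\cos\vartheta\,h'_\times,\qquad q_0=\tfrac12\mathsf h(\mathbf z,\mathbf z)=\frac{u}{2-u}(q_++q_-). \tag{3}$$

For pairs $q=(q_+,q_-)$ put $q\cdot q'=2(\bar q_+q'_++\bar q_-q'_-)$. Then $|q|^2=(1-u)(|h'_+|^2+|h'_\times|^2)+|q_0|^2$, so $|q_0|\le|q|$.

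We obtain two orthogonal channels by weighting the Michelson output at the vertex $\beta_j+\pi/3$ with $e^{\mp2i(\beta_j+\pi/3)}$. The point $v\in[-\frac12,\frac12]$ of arm $j$ then enters with weight $e^{\mp2i\beta_j}$ times

$$e^{\mp2\pi i/3}\cos[x(\tfrac12+v)]-e^{\pm2\pi i/3}\cos[x(\tfrac12-v)]=\mp i\sqrt3\cos\tfrac x2\cos xv+\sin\tfrac x2\sin xv .$$

Put $k=x/\sqrt{12}$ and $\zeta=k\sin\vartheta$. In a common normalisation, $h_{\rm l}=q$ and

$$h_\pm=\tfrac13\sum_je^{\mp2i\beta_j}H_j\,F(\pm\beta_j),\qquad F(\beta)=e^{i\zeta\cos\beta}\,G(\zeta\sin\beta), \tag{4}$$

$$G(\xi)=\frac1{\mathrm{sinc}(x/2)}\int_{-1/2}^{1/2}\Big[\cos xv\,\cos(\sqrt{12}\,\xi v)+\frac{\tan(x/2)}{\sqrt3}\sin xv\,\sin(\sqrt{12}\,\xi v)\Big]dv .$$

By (3), $q_0$ is a bounded linear function of $q$. Hence $h=Kh_{\rm l}$, where the $2\times2$ matrix $K$ depends only on $x$ and the source direction in the detector frame.

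*Expansion.* Write $G=1+\eta\xi-\frac12\nu\xi^2-\gamma\xi^3+\cdots$. For $x\le1$,

$$\tfrac1{12}x^2\le\eta=\tfrac2x\tan\tfrac x2-1\le0.093x^2,\qquad1-0.075x^2\le\nu\le1 .$$

Since $|v|\le\frac12$, the coefficient of $\xi^n$ has modulus at most $3^{n/2-1}/n!$ for even $n\ge2$, and $3^{(n-1)/2}\eta/n!$ for odd $n$. In particular $0\le\gamma\le\eta/2$. With $g=1-\frac18(1+\nu)\zeta^2$,

$$F=1-\tfrac14(1+\nu)\zeta^2+g\zeta\,(i\cos\beta+\eta\sin\beta)+F_{\rm r},$$

$$F_{\rm r}=\zeta^2\Big[\tfrac{\nu-1}4\cos2\beta+\tfrac{i\eta}2\sin2\beta\Big]+\zeta^3\Big[i\tfrac{3\nu-1}{24}\cos3\beta+\tfrac{2\gamma-\eta}8\sin3\beta+\tfrac{\nu\eta-6\gamma}8\sin\beta\Big]+\cdots .$$

The sum of the moduli of the Fourier coefficients is a submultiplicative norm. It equals 1 for $\cos\beta$ and $\sin\beta$, and $\frac12$ for their product. Multiplying out the two series, the norm of $F_{\rm r}$ is at most

$$\tfrac12\eta\zeta^2+0.11\zeta^3+\left(\tfrac1{24}+\tfrac1{16}+\tfrac18+\tfrac\eta3\right)\zeta^4+0.3\zeta^5\le0.009x^3 .$$

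In (4), each harmonic of $F$ multiplies exactly one of $q_+,q_-,q_0$. Therefore

$$h-q=-\tfrac14(1+\nu)k^2u\,q+ikg\,Bq+h_{\rm r},\qquad(Bq)_\pm=\tfrac12\sqrt u\,e^{\mp3i\beta_0}\left[(1+\eta)q_0+(1-\eta)q_\mp\right]. \tag{5}$$

Here $|h_{\rm r}|\le\epsilon_1|q|+2\epsilon_2|q_0|$, with constants satisfying $\epsilon_1+\epsilon_2\le0.009x^3$. Using (3),

$$|Bq|^2=\tfrac14(1-\eta)^2u|q|^2+2(1-\eta^2)|q_0|^2+2\eta(1+\eta)u|q_0|^2, \tag{6}$$

$$\chi\equiv\mathrm{Re}\,(q\cdot iBq)=\tfrac12(1+\eta)\sin^3\vartheta\cos\vartheta\,\sin3\beta_0\;\mathrm{Im}(\bar h'_+h'_\times). \tag{7}$$

*Orbit averages.* Let the $+$ and $\times$ polarisations in the ecliptic basis have powers $p$ and $1-p$. With $\tau=\alpha-\phi_N$, the components of $\mathbf z$ along $(\mathbf e_\theta,\mathbf e_\phi,\mathbf N)$ are

$$\tfrac12\left(-S-\sqrt3C\cos\tau,\ -\sqrt3\sin\tau,\ C-\sqrt3S\cos\tau\right).$$

Averaging the resulting trigonometric polynomials gives

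$$\begin{aligned}
512\langle|q_0|^2\rangle&=36+12y-37py^2,\\
512\langle|q|^2\rangle&=164+76y-37py^2,\\
512\langle u|q_0|^2\rangle&=27+\tfrac{81}2y-\tfrac{57}2y^2-\tfrac18py^2(570-331y),\\
512\langle u|q|^2\rangle&=123-\tfrac{239}2y(1-y)-\tfrac18py^2(570-331y).
\end{aligned} \tag{8}$$

Thus $2\|q_0\|\le\|q\|$, and so $\|h_{\rm r}\|\le0.009x^3\|q\|$. Inserting (8) in (6) and using $y^2\le y$,

$$512\|Bq\|^2\le\tfrac{411}4+24(1+\eta)y-73py^2\le\tfrac{411}{656}\cdot512\|q\|^2-21y. \tag{9}$$

By (2), $\sin\vartheta\,e^{-i\beta_0}$ equals $\frac34S+\frac{\sqrt3}2Ce^{i\tau}-\frac14Se^{2i\tau}$ up to a constant phase. Equation (7) then gives

$$|\chi|\le0.089,\qquad|\langle\chi\rangle|\le\tfrac{27}{256}(1+\eta)|C|S^3,\qquad\langle u\chi\rangle=(1-\tfrac38y)\langle\chi\rangle. \tag{10}$$

It follows that $512\,k|\langle ug\chi\rangle|\le8.6y+0.3$. Combining this with (5) and (9),

$$\|h-q-h_{\rm r}\|^2\le\tfrac14k^4\|q\|^2+k^2\|Bq\|^2+k^3|\langle ug\chi\rangle|\le\left(\tfrac1{48}+\tfrac{411}{656}+\tfrac{0.3}{164}\right)k^2\|q\|^2\le(0.233x)^2\|q\|^2 .$$

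Adding $h_{\rm r}$ proves the first inequality. The second follows from $O^2\ge1-(0.242x)^2$.

Finally, for $\|q\|=1$, (5) gives $1-O=\frac1{24}x^2\left[\|Bq\|^2-|(q|Bq)|^2\right]+\mathcal O(x^3)$. By (9) the bracket is at most $411/656$. At a pole, (9) is an equality for $\eta=0$, and $(q|Bq)=0$ because $q\cdot Bq$ changes sign after half a year. ∎

### 2.3 Overlap and fitting factor with one channel

Expanding (1) and rescaling by a constant gives $h=P+ixY+\mathcal O(x^2)$, where

$$P=16\sqrt2\,\mathsf h(\mathbf b,\mathbf n),\qquad Y=\sqrt{8/3}\,\Big\{\mathbf N\cdot\mathbf n\,\big[3\mathsf h(\mathbf b,\mathbf b)+\mathsf h(\mathbf n,\mathbf n)\big]-2\,\mathbf N\cdot\mathbf b\;\mathsf h(\mathbf b,\mathbf n)\Big\}.$$

By (2), the usual antenna pattern [3, 5] takes the form $P=\sum a_ie_i$. The orthonormal functions $e_i$ and their coefficients are as follows.

| $i$ | $4$ | $2$ | $0$ | $s$ | $c$ |
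|---|---|---|---|---|---|
| $e_i$ | $\sqrt2\sin4\alpha$ | $\sqrt2\sin2\alpha$ | $\sqrt{2/163}\,(9-\cos4\alpha)$ | $4s^3/\sqrt5$ | $4c^3/\sqrt5$ |
| $a_i$ | $\frac12(h_{11}-h_{22})$ | $9h_{33}$ | $\sqrt{163}\,h_{12}$ | $\sqrt{120}\,h_{13}$ | $\sqrt{120}\,h_{23}$ |

At the pole, one linear polarisation is thus received with 163 times less power than the other. The finite-arm term $Y$ is not suppressed in this way.

**Theorem 2.** *(a) With one channel, the supremum of $1-O$ is $\frac{137}{64}x^2+\mathcal O(x^3)$. The leading term is attained by the edge-on binary with $\mathbf N=(0,0,1)$ and $\mathsf h=\mathsf e\equiv\mathrm{diag}(1,-1,0)$.*

*(b) Let $L\le5\times10^6$ km, and let the observation start at $\alpha=-\pi/2$. At $f=f_*$ this source has $O<0.42$, and its fitting factor is below 0.97. The bound on the fitting factor also holds if the vertex phase $e^{ix\mathbf N\cdot\mathbf r}$ is omitted from (1), as in [6].*

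*Proof of (a).* Take $\|P\|=1$, which bounds $\mathsf h$. Then, uniformly in the source,

$$1-O=\tfrac12x^2\left[\|Y\|^2-|(P|Y)|^2\right]+\mathcal O(x^3).$$

The stated source has $P=e_4$ and $Y=Y_0\equiv-\frac{\sqrt2}8(15\cos\alpha+7\cos3\alpha)$. So $(P|Y_0)=0$ and $\|Y_0\|^2=137/32$. It remains to show that no source has a larger $\|Y\|$.

Write $\mathsf h=a_4\mathsf e+\mathsf h'$ and $\epsilon^2=1-|a_4|^2$. The table gives $|\mathsf h'|\le\epsilon/\sqrt{54}$ in the Frobenius norm. The first two components of $\mathsf h\mathbf N=0$ read

$$a_4(N_1,-N_2)=\tfrac12h_{33}(N_1,N_2)-h_{12}(N_2,N_1)-N_3(h_{13},h_{23}).$$

Since $\frac1{324}+\frac1{163}<\frac1{108}$, the Cauchy–Schwarz inequality gives

$$S|a_4|\le\epsilon/\sqrt{108}. \tag{11}$$

Now $Y$ is bilinear in $(\mathbf N,\mathsf h)$, with $|Y|\le\sqrt{80/3}\,|\mathbf N||\mathsf h|$. Hence $Y=N_3a_4Y_0+Y'$, where

$$\|Y'\|\le\sqrt{80/3}\,\big(|\mathsf h'|+\sqrt2S|a_4|\big)\le1.41\epsilon .$$

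By parity under $c\to-c$ and $s\to-s$, only the terms $N_3h_{33}$, $N_1h_{13}$ and $N_2h_{23}$ of $Y'$ overlap with $Y_0$. Using $N_3h_{33}=-N_1h_{13}-N_2h_{23}$,

$$2|a_4(Y_0|Y')|\le2\|Y_0\|\sqrt{80/3}\,\big(1+\tfrac{\sqrt3}2\big)S|a_4||\mathsf h'|\le0.53\epsilon^2 .$$

Therefore $\|Y\|^2\le\frac{137}{32}(1-\epsilon^2)+3\epsilon^2\le\frac{137}{32}$. ∎

Part (b) is proved in the Appendix. The leading term in (a) reaches 3% at $x\approx0.12$, which is about 1.1 mHz for the original arm length.

### 2.4 Measurement errors

Let $\Gamma$ and $\Gamma_{\rm l}$ be the Fisher matrices of $h$ and $h_{\rm l}$ for the same source and noise. Following [4], we compare rms errors $X$ and $X_{\rm l}$ through $X_{\rm fd}=(X_{\rm l}-X)/X$. The angular resolution $\Delta\Omega$ is $2\pi$ times the square root of the determinant of the sky covariance. We hold $x$ fixed when differentiating (1). Its contribution to a frequency derivative is smaller than that of the phase by a factor of order $L/T_{\rm obs}$.

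**Theorem 3.** *(a) With two channels, $x\le1$, and known position and frequency, every source has $|X_{\rm fd}|\le0.08x$ for its amplitude, orientation angles and phase.*

*(b) With two channels, allow any observation time, any slow evolution of the frequency and of $\mathsf h$, and any set of parameters. Let $x=\max f(t)/f_*\le1$. Then $\|h-h_{\rm l}\|\le0.51x\|h_{\rm l}\|$. Let $\rho_{\rm l}$ be the signal-to-noise ratio and $\sigma_{\rm l}$ the rms sky error along the worst direction, both computed from $h_{\rm l}$. If*

$$\varepsilon\equiv x\,(0.25+1.25\,\rho_{\rm l}\sigma_{\rm l})<1,$$

*then $(1-\varepsilon)^2\Gamma_{\rm l}\le\Gamma\le(1+\varepsilon)^2\Gamma_{\rm l}$. Hence $|X_{\rm fd}|\le\varepsilon$ for every parameter, and $(1-\varepsilon)^2\le\Delta\Omega_{\rm l}/\Delta\Omega\le(1+\varepsilon)^2$.*

*(c) With one channel, $x=1$, and known position and frequency, every source at the north ecliptic pole has $X_{\rm fd}>1.37$ for the amplitude $a_4$.*

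The product $\rho_{\rm l}\sigma_{\rm l}$ is independent of distance. Part (b) therefore turns an existing long wavelength forecast into bounds on the finite-arm errors, with no new Fisher calculation.

*Proof.* (a) We have $\|h\|^2-\|q\|^2=2\,\mathrm{Re}(q|h-q)+\|h-q\|^2$. Take $\|q\|=1$. By (8) and (10), the three terms of (5) contribute to $2\,\mathrm{Re}(q|h-q)$ amounts in $[-x^2/16,0]$, $[-0.068x,0.068x]$ and $[-0.018x^3,0.018x^3]$. With Theorem 1 this gives $\big|\|h\|^2/\|h_{\rm l}\|^2-1\big|\le0.15x$ for every $\mathsf h$. Both signals are linear in $\mathsf h$, so

$$(1-0.15x)\Gamma_{\rm l}\le\Gamma\le(1+0.15x)\Gamma_{\rm l}.$$

Inverting gives the claim.

(b) The relation $h=Kh_{\rm l}$ holds at each instant. From (6) and (7), $|Bq|\le\frac12(3+\eta)|q|$ and $|\chi|\le\frac12(1+\eta)|q|^2$. Also $|h_{\rm r}|\le0.018x^3|q|$. Equation (5) then gives $|Kq-q|\le0.51x|q|$ and

$$1-0.158x-\tfrac1{24}x^2-0.018x^3\le\frac{|Kq|}{|q|}\le\sqrt{1+0.316x+0.2x^2}+0.018x^3 .$$

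So the singular values of $K$ lie within $0.25x$ of 1.

Next let $\mathbf N$ move at unit speed, with the long wavelength outputs $e^{\pm2i\beta_0}q_\pm$ held fixed. Two things change in (4).

- By (3), $q_0$ changes at a rate at most $2|q|$. This contributes at most $2[k(1+\eta)+0.018x^3]\,|q|\le0.67x|q|$.
- The even and odd parts of $G$ obey $|G_{\rm e}|\le1$, $|G_{\rm e}'|\le k$, $|G_{\rm o}|\le\eta k$ and $|G_{\rm o}'|\le\eta$. Also $\frac23\sum|H_j|^2\le3|q|^2$. By Bessel's inequality, the change in $F$ contributes at most $\sqrt3(1+\eta)k\sqrt{1+k^2}\,|q|\le0.57x|q|$.

Thus $K$ changes at a rate at most $1.25x$. For any variation of the parameters, $\delta h=K\,\delta h_{\rm l}+(\delta K)h_{\rm l}$ and $|\delta\mathbf N|\le\sigma_{\rm l}\|\delta h_{\rm l}\|$, now in the noise-weighted norm. So $\|\delta h\|/\|\delta h_{\rm l}\|$ lies within $\varepsilon$ of 1, which is the matrix inequality. The rest follows by inversion and restriction to diagonal blocks.

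(c) At the pole, the responses to $a_4$ and $a_0$ have opposite parity under $c\to-c$, so both Fisher matrices are diagonal in these amplitudes. Then $X_{\rm l}/X=\|h\|/\|h_{\rm l}\|$, evaluated at $\mathsf h=\mathsf e$. This exceeds 2.37 by (A1) below. ∎

## 3. Conclusions

The worst-case accuracy of the long wavelength approximation depends strongly on the number of channels. With two, it loses less than 3% of the signal-to-noise ratio of any monochromatic source up to $f_*$. With one, the worst leading-order loss is 82 times larger, and the fitting factor can fall below 0.97 before 10 mHz. The extreme case requires a nearly polar, nearly edge-on binary with a particular polarisation angle, which a random sample can easily miss.

Three limitations remain. (i) We assume rigid equal arms and omit the third, symmetric channel. (ii) Theorem 2(b) uses a particular starting phase and does not determine the smallest fitting factor. (iii) The coefficients $137/5248$ and $137/64$ are sharp, but the constants in Theorem 3 are not, and its two-sided bound (b) requires $\varepsilon<1$.

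## Appendix. Proof of Theorem 2(b)

We first approximate the signal by three harmonics. Its phase then confines any good template to a patch of sky around a pole, and its modulus excludes every template in that patch. Decimal coefficients are rounded, and the stated inequalities allow for this.

**Step 1: the signal.** Set $x=1$. Let $[\,\cdot\,]_\sigma$ denote the average over $\sigma\in[0,1]$ with weight $\cos(1-\sigma)/\sin1$. The first three moments of $\sigma$ are $0.54630$, $0.37679$ and $0.28737$. Normalising so that $h_{\rm l}=\sin4\alpha$, equation (1) becomes

$$h=\sin4\alpha\,[e^{i\psi_1}\cos\psi_2]_\sigma-\tfrac i{\sqrt3}U\,[e^{i\psi_1}\sin\psi_2]_\sigma,$$

$$U=9+12\cos2\alpha+\cos4\alpha,\qquad\psi_1=\tfrac14(3\sigma-2)s,\qquad\psi_2=\tfrac{\sqrt3}4\sigma c .$$

We have $|\psi_1\pm\psi_2|\le\frac12$. In this range $\frac{47}{96}\psi^2\le1-\cos\psi\le\frac12\psi^2$ and $|\sin\psi-\psi|\le|\psi|^3/6$. These give

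$$[\cos\psi_1\cos\psi_2]_\sigma=0.97\pm0.006,\qquad[\sin\psi_1\cos\psi_2]_\sigma=-0.0903s\pm0.006,$$

$$[\cos\psi_1\sin\psi_2]_\sigma=\tfrac{\sqrt3}4c\,(0.538\pm0.001),\qquad\big|[\sin\psi_1\sin\psi_2]_\sigma\big|\le0.005\sqrt3\,|sc| .$$

For the third estimate, write $\cos\psi_1\sin\psi_2$ as $\psi_2$ times the mean of $\cos\psi$ between $\psi_1-\psi_2$ and $\psi_1+\psi_2$.

Now $cU=15\cos\alpha+6.5\cos3\alpha+0.5\cos5\alpha$ and $\|scU\|\le5.21\|h_{\rm l}\|$. Put

$$h_0=0.97\sin4\alpha-i\,(2.02\cos\alpha+0.92\cos3\alpha).$$

The real and imaginary parts of $h-h_0$ each have norm below $0.0325\|h_{\rm l}\|$. Thus

$$\|h-h_0\|\le0.046\|h_{\rm l}\|,\qquad\|h_0\|=2.4223\|h_{\rm l}\|. \tag{A1}$$

Define the angle between two signals as the arccosine of their overlap. The angle between $h$ and $h_0$ is at most 0.019. The overlap of $h_0$ with $h_{\rm l}$ is 0.4004, so $O<0.42$.

From now on $h_0$ has unit norm. Then

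$$\begin{aligned}
|h_0|^2&=1+1.3288\cos2\alpha+0.6334\cos4\alpha+0.1442\cos6\alpha-0.1604\cos8\alpha,\\
\mathrm{Im}(\bar h_0\,\partial_\alpha h_0)&=1.0646\cos\alpha+1.6697\cos3\alpha+1.0018\cos5\alpha+0.1521\cos7\alpha .
\end{aligned} \tag{A2}$$

**Step 2: the templates.** Let $\mathbf N$, $S$ and $a_i$ now refer to the template. Any template has the form $e^{i\Phi}P$, with $\|P\|=1$ and

$$\Phi=\delta\alpha+d_1c+d_2s,\qquad d_1=DN_1,\qquad d_2=DN_2-d_0 .$$

Its frequency is $f'=f_*+\delta/\mathrm{yr}$, and $D=2\pi f'\times1\,\mathrm{AU}$. We take $d_0=0$ for the signal (1). Omitting the vertex phase amounts to taking $d_0=\frac12$.

Since $\arccos0.97+0.019<0.265$, it suffices to rule out an angle $\Theta\le0.265$ between $P$ and $\tilde h=e^{-i\Phi}h_0$. We may restrict to one year, $-\pi/2\le\alpha\le3\pi/2$, because successive years contribute to the inner product with equal modulus. Suppose that such a template exists.

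**Step 3: the phase.** For a symmetric operator $W$, write $W_g$ and $\Delta_g$ for its mean and standard deviation in the unit vector $g$. We use Fleming's inequality [13],

$$|W_{\tilde h}-W_P|\le(\Delta_{\tilde h}+\Delta_P)\tan\Theta. \tag{A3}$$

It follows from the identity

$$(W_{\tilde h}-W_P)(\tilde h|P)=(\tilde h|(W-W_P)P)-((W-W_{\tilde h})\tilde h|P),$$

since the two terms on the right are bounded by $\Delta_P\sin\Theta$ and $\Delta_{\tilde h}\sin\Theta$. Here $\tan\Theta<0.272$.

Take $W=-i(w\,\partial_\alpha+\frac12w')$ for $w=1$, $c$ and $4sc^2$. There are no boundary terms, for any $\delta$, because $h_0$ vanishes at both ends of the year. All matrix elements follow by linearity from $We^{in\alpha}=(n+\frac j2)e^{i(n+j)\alpha}$ for $w=e^{ij\alpha}$.

Let $m$ be the norm of the $5\times5$ matrix $(e_i|We_j)$. The vectors $We_i$ are mutually orthogonal, except for the pair $i=2,4$.

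| $w$ | $m^2$ | $\Vert We_4\Vert^2$ | $(We_2\vert We_4)$ | $\Vert We_2\Vert^2$ | other $\Vert We_i\Vert^2$ |
|---|---|---|---|---|---|
| $1$ | $9/25$ | $16$ | $0$ | $4$ | $\le1.8$ |
| $c$ | $49/32$ | $65/8$ | $35/16$ | $17/8$ | $\le1.54$ |
| $4sc^2$ | $37/32$ | $69/4$ | $19/8$ | $39/8$ | $\le4.29$ |

Suppose first that $S\ge0.15$. Then (11) gives $|a_4|^2\le0.3$, so $\|WP\|^2$ is at most $7.6$, $5.93$ and $10.77$ in the three cases. Since $|W_P|\le m$ and $\Delta_P^2=\|WP\|^2-W_P^2$, the quantity $|W_P|+0.272\Delta_P$ is at most $1.34$, $1.81$ and $1.92$. Computing $W_{\tilde h}$ and $\Delta_{\tilde h}$ with (A2), inequality (A3) becomes

$$\begin{aligned}
|\delta|&\le1.34+0.272\Delta_1,&\Delta_1^2&=4.560-1.065d_2+0.833d_2^2+0.168d_1^2,\\
|0.8322d_2-0.5323|&\le1.81+0.272\Delta_2,&\Delta_2^2&=2.672-0.330d_2+0.055d_2^2+0.086d_1^2+0.833\delta^2,\\
0.3416|d_1|&\le1.92+0.272\Delta_3,&\Delta_3^2&=7.027-0.124d_2+0.773d_2^2+0.090d_1^2+0.980\delta^2 .
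\end{aligned} \tag{A4}$$

Let $\kappa=\max(|\delta|/3.3,\ |d_2|/4.6,\ |d_1|/11.5)$. If $\kappa\ge1$, then $(\Delta_1,\Delta_2,\Delta_3)\le(7.03,5.08,6.83)\,\kappa$. Then (A4) gives $|\delta|\le3.26\kappa$, $|d_2|\le4.48\kappa$ and $|d_1|\le11.1\kappa$, contradicting the definition of $\kappa$.

So $\kappa<1$. In particular $|\delta|<3.3$, which implies $D\ge29.9$. With $t_i=N_i/N_3$ we obtain

$$|N_1|\le0.385,\quad|N_2|\le0.171,\quad|N_3|\ge0.9069,\quad|t_1|\le0.425,\quad|t_2|\le0.189. \tag{A5}$$

These bounds also hold if $S<0.15$.

**Step 4: a first test of the modulus.** Transversality of the template reads

$$\begin{aligned}
a_2&=-0.8216\,(t_1a_s+t_2a_c),\\
a_c&=\sqrt{120}\,t_2(a_4+a_2/18)-0.8580\,t_1a_0,\\
t_1a_c+t_2a_s&=1.2172\,t_1t_2a_2-0.8580\,(t_1^2+t_2^2)a_0 .
\end{aligned} \tag{A6}$$

For any set of times $\mathcal E$, the triangle inequality for angles gives

$$\arcsin\|1_{\mathcal E}P\|\ge\arcsin\|1_{\mathcal E}h_0\|-0.265. \tag{A7}$$

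Take $\mathcal E=\{\cos2\alpha>0\}$. By (A2), $\langle|h_0|^2\,\mathrm{sgn}\cos2\alpha\rangle=0.8153$. Hence

$$\langle|P|^2\,\mathrm{sgn}\cos2\alpha\rangle=\tfrac{44}{15\pi}\left(|a_c|^2-|a_s|^2\right)+\tfrac{16}{3\pi}\mathrm{Re}(\bar a_2a_4)\ge0.41 .$$

By (11), (A5) and (A6), $|a_2a_4|\le0.0872$. So $|a_c|^2-|a_s|^2\ge0.28$, and therefore

$$1.28|a_s|^2+0.28\left(|a_2|^2+|a_0|^2\right)\le0.72|a_c|^2 .$$

If $|t_1|>1.3|t_2|$, the last line of (A6) gives $|a_c|\le0.77|a_s|+0.24|a_2|+0.44|a_0|$. The Cauchy–Schwarz inequality then gives $|a_c|^2\le0.98|a_c|^2$, which is impossible. Thus $|t_1|\le1.3|t_2|$.

We feed this back into (A4), for $S\ge0.15$. Now $|d_1|\le6.63$. If $d_2\ge0$, the first line gives $|\delta|\le2.7$, and the second then gives $d_2\le3.98$. If $d_2<0$, the second line gives $|d_2|\le3.2$. So $|DN_2|\le4.48$. Whatever the value of $S$, we conclude that

$$|N_2|\le0.15,\qquad|N_1|\le1.3|N_2|,\qquad r\equiv\sqrt{120}\,|t_2|\le1.7 .$$

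**Step 5: a second test of the modulus.** The reflection $\alpha\to-\alpha$ preserves $|h_0|$ and reverses the signs of $a_4,a_2,a_s,t_2$. We may therefore assume $t_2\ge0$.

Let $\mathcal E$ be the interval $[-5\pi/24,\pi/24]$ together with its image under $\alpha\to\pi-\alpha$. By (A2), $\|1_{\mathcal E}h_0\|^2=0.5594$. So (A7) requires

$$Q\equiv\|1_{\mathcal E}P\|^2-0.3\|P\|^2\ge0 .$$

Both $Q$ and (A6) have real coefficients, so it suffices to show that $Q<0$ for every real nonzero solution of (A6). Integrating the products $e_ie_j$ over $\mathcal E$ and putting $v=a_4+a_2/18$, we find

$$\begin{aligned}
Q={}&0.2901a_c^2-0.5398a_cv-0.05v^2+a_2(0.3954v-0.3847a_c)-0.1514a_2^2\\
&-0.0676a_0^2-0.2946a_s^2-0.0473a_0a_s .
\end{aligned}$$

Let $\lambda=r/1.7\in[0,1]$. By (A6), $a_c=rv-\ell a_0$ and $a_2=-0.075ra_c-\ell'a_s$, with $|\ell|\le0.174\lambda$ and $|\ell'|\le0.166\lambda$. Drop the negative term in $a_2^2$ and substitute. The coefficient of $v^2$ becomes

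$$0.02885r^3+0.26048r^2-0.53976r-0.05 .$$

This is convex in $r$, so it is at most $-0.05(1-\lambda)-0.073\lambda$. The coefficient of $va_0$ is $-\ell\,(0.0577r^2+0.5506r-0.5398)$, of modulus at most $0.1\lambda$. Bounding the other coefficients in the same way, and writing $v'=\lambda|v|$,

$$Q\le-0.05(1-\lambda)v^2-0.073v'^2-0.057a_0^2-0.294a_s^2+0.1v'|a_0|+0.066v'|a_s|+0.059|a_0a_s| .$$

The last three terms are at most $0.05(v'^2+a_0^2)$, $0.011v'^2+0.099a_s^2$ and $0.006a_0^2+0.146a_s^2$. Hence $Q<0$ unless $v=a_0=a_s=0$, and in that case (A6) gives $P=0$. This contradicts $Q\ge0$, so no such template exists. ∎
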